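# Embedding closed and ∗-autonomous categories into compact closed categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the symmetric monoidal closed categories, and the ∗-autonomous categories, that have a structure-preserving embedding into a compact closed category. This answers the two questions left open by Slavnov, who treated Mix-categories. We show that his contractible zig-zag condition is sufficient for additive categories but, contrary to his main theorem, not in general. The correct criterion is a two-parameter family of conditions, and neither parameter can be bounded. Consequently embeddability is not finitely axiomatizable.

## 1. Introduction

### Conventions

Categories are small, in a suitable universe. *Closed* means symmetric monoidal closed, and *compact* means compact closed. We suppress associativity and unit isomorphisms, and symmetries that only move named tensor factors into position.

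In a closed category, $\nu_{A,B}:[A,I]\otimes B\to[A,B]$ is the canonical map and $j_U:I\to[U,U]$ is the name of the identity. A *closed functor* is a strong symmetric monoidal functor whose comparison maps $F[A,B]\to[FA,FB]$ are invertible.

A *∗-autonomous category* is a closed category with a dualizing object $\bot$. We write $A^\bot=[A,\bot]$, so that $A^\bot\wp B\cong[A,B]$. A *Mix-category* also has a map $\mu:\bot\to I$ with $\mu\otimes1_\bot=1_\bot\otimes\mu$. Its Mix maps are
$$\mathrm{Mix}=\nu_{A,B}\circ([A,\mu]\otimes1):A^\bot\otimes B\to[A,B].$$
It is *isomix* if $\mu$ is invertible.

We consider three kinds of embedding.

- A *closed embedding* is a faithful closed functor $F$ into a compact category.
- A *∗-embedding* is a closed embedding with $F\bot\cong I$. It preserves negation and $\wp$.
- A *Mix embedding* is a closed embedding with $F\mu$ invertible. It also preserves the Mix maps, once $F\bot$ is identified with $I$ by $F\mu$.

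### Previous results

Traced symmetric monoidal categories embed fully into compact ones [JSV]. A symmetric monoidal category embeds into a compact one if and only if it has a partial trace [MSS, B]. These embeddings need not preserve internal homs. Shulman [Sh] embeds every closed category into a ∗-autonomous one, preserving internal homs.

The strongest statement I know for structure-preserving embeddings into compact categories is the main theorem of Slavnov [S2]. It asserts that the following are equivalent for a Mix-category:

- (i) it has a Mix embedding;
- (ii) the contractible zig-zag condition holds for Mix maps and arbitrary maps;
- (iii) the contractible zig-zag condition holds for Mix maps and coevaluations;
- (iv) it has a mixed trace.

An earlier preprint [S1] proposed the criterion that the Mix maps be monic. The paper [S2] leaves open the embedding problem for ∗-autonomous categories without Mix, together with the appropriate notion of partial trace. It also leaves open the problem for closed categories.

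### Loops and chains

We treat two settings together. In both, $E_U=[U,U]$.

- **Closed setting.** $\mathbf K$ is closed, $D_U=[U,I]\otimes U$, and $d_U=\nu_{U,U}:D_U\to E_U$. "Embedding" means closed embedding.
- **Mix setting.** $\mathbf K$ is a Mix-category, $D_U=U^\bot\otimes U$, and $d_U=\mathrm{Mix}:D_U\to E_U$. "Embedding" means Mix embedding.

For isomix categories the two settings agree.

A *loop* $p=(S,\varphi):A\rightsquigarrow B$ consists of a finite family $(U_s)_{s\in S}$ of *hidden objects* and a *carrier*
$$\varphi:A\otimes D_S\to B,\qquad D_S=\bigotimes_{s\in S}D_{U_s}.$$
Loops are taken up to renaming of indices. The *width* of $p$ is $|S|$. Morphisms are the loops of width $0$.

A *reduction* $p\to q$ at $s\in S$ is given by a morphism $\psi:A\otimes D_{S\setminus s}\otimes E_{U_s}\to B$ such that
$$\varphi=\psi\circ(1\otimes d_{U_s}),\qquad q=\bigl(S\setminus s,\ \psi\circ(1\otimes j_{U_s})\bigr).$$
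Write $\twoheadrightarrow$ for zero or more reductions. A *chain with $m$ peaks* between morphisms $f$ and $g$ is a sequence
$$f=q_0\twoheadleftarrow p_1\twoheadrightarrow q_1\twoheadleftarrow\cdots\twoheadleftarrow p_m\twoheadrightarrow q_m=g.$$
Its width is the largest width of a peak $p_i$. For $m,w\in\mathbb N\cup\{\infty\}$, define:

> **$C(m,w)$.** Two morphisms joined by a chain with at most $m$ peaks and width at most $w$ are equal.

After currying $A$ into the codomain, Slavnov's condition (iii) is exactly $C(1,\infty)$ in the Mix setting.

### New results

Loop traces, our analogue of mixed traces, are defined in Section 2.

**Theorem 1.** In either setting the following are equivalent:

- (a) $\mathbf K$ has an embedding;
- (b) $\mathbf K$ has a loop trace;
- (c) $\mathbf K$ satisfies $C(\infty,\infty)$.

Every loop trace is induced by an embedding. If (c) holds, there is a universal embedding.

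**Theorem 2.**

1. A ∗-autonomous category has a ∗-embedding if and only if it satisfies $C(\infty,\infty)$ in the closed setting and the symmetry $\sigma_{\bot,\bot}$ is the identity.
2. A Mix-category has a Mix embedding if and only if it satisfies $C(\infty,\infty)$ in the closed setting and $\mu$ is epic.

**Theorem 3.** If $\mathbf K$ is additive, then in either setting $C(1,\infty)$ implies $C(\infty,\infty)$.

**Theorem 4.** Let $m,w\ge1$ be finite.

1. There is an isomix category with finite hom-sets that satisfies $C(m,\infty)$ but not $C(m+1,2)$. It satisfies Slavnov's conditions (ii) and (iii), and its Mix maps are monic and epic. It has no faithful strong symmetric monoidal functor into any traced symmetric monoidal category.
2. There is an additive isomix category that satisfies $C(\infty,w)$ but not $C(1,w+2)$.

**Corollary 5.** None of the three kinds of embeddability is finitely axiomatizable in first-order logic, even among additive categories. The class of symmetric monoidal categories that embed into traced ones is not finitely axiomatizable either.

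Theorems 1 and 2 answer the open questions of [S2]. Theorem 4(1) refutes the implications (ii)⇒(i) and (iii)⇒(i) of [S2], and the criterion of [S1]. It does not affect the equivalence (i)⇔(iv). The Mix case of Theorem 1 is the corrected statement. Theorem 3 proves the original criterion for additive categories and extends it beyond Mix.

The loop construction adapts those of [B, S2] and the monoidal indeterminates of [HT]. Corollary 5 parallels Malcev's theorem on embedding semigroups into groups [M]. Theorem 3 parallels the fact that a partial group embeds into a group once all bracketings of each word agree; see [HLS].

## 2. Proof of Theorem 1

We use a standard fact [LMS, III.1]. An object $U$ of a closed category is dualizable if and only if $j_U$ factors through $\nu_{U,U}$. In that case every $\nu_{U,B}$ is invertible.

### The category of loops

Define
$$(T,\chi)\circ(S,\varphi)=(S\sqcup T,\ \chi\circ(\varphi\otimes1_{D_T})),\qquad (S,\varphi)\otimes(T,\chi)=(S\sqcup T,\ \varphi\otimes\chi).$$
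Since indices may be renamed, this gives a symmetric monoidal category $\mathrm{Loop}(\mathbf K)$ containing $\mathbf K$. Currying the carrier gives a bijection $\Lambda$ from loops $A\otimes B\rightsquigarrow C$ to loops $A\rightsquigarrow[B,C]$. Its inverse is $p\mapsto\mathrm{ev}\circ(p\otimes1_B)$.

**Lemma 6.** Let $\approx$ be an equivalence relation on parallel loops that contains all reductions and is compatible with $\circ$, $\otimes$ and $\Lambda$. Then $\mathrm{Loop}(\mathbf K)/{\approx}$ is compact, and the functor $J$ from $\mathbf K$ to it is closed. In the Mix setting, $J\mu$ is invertible.

*Proof.* Both $\Lambda$ and its inverse descend to the quotient. So the quotient is closed, with the same internal homs and evaluations as $\mathbf K$.

Let $\eta_U:I\rightsquigarrow D_U$ have hidden object $U$ and identity carrier. Taking $\psi=1$ gives a reduction $d_U\circ\eta_U\to j_U$. Since $d_U$ factors through $\nu_{U,U}$, every object of the quotient is dualizable.

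In the Mix setting, $d_I$ is $\mu$ up to canonical isomorphisms. So the quotient has a map $\eta:I\to\bot$ with $\mu\eta=1$. Then
$$1_\bot=(\mu\otimes1)(\eta\otimes1)=(1\otimes\mu)(\eta\otimes1)=\eta\mu.\qquad\square$$

Conversely, let $F$ be a closed functor from $\mathbf K$ to a compact category, inverting $\mu$ in the Mix setting. Every $Fd_U$ is invertible. Put
$$\eta^F_U=(Fd_U)^{-1}\circ Fj_U,\qquad \widetilde F(S,\varphi)=F\varphi\circ\Bigl(1\otimes\bigotimes_{s\in S}\eta^F_{U_s}\Bigr).\tag{1}$$
Then $\widetilde F$ is a strong symmetric monoidal functor on loops extending $F$. Since $Fd_U\circ\eta_U^F=Fj_U$, we have $\widetilde Fp=\widetilde Fq$ whenever $p\to q$.

### Loop traces

A *loop trace* is a partial map $\mathrm{Tr}$ from loops $A\rightsquigarrow B$ to morphisms $A\to B$ with the following properties.

- **(T1) Normalization.** $\mathrm{Tr}\,f=f$ for every morphism $f$.
- **(T2) Naturality.** If $\mathrm{Tr}\,p=f$, then $\mathrm{Tr}(g\circ(p\otimes1_C)\circ h)=g\circ(f\otimes1_C)\circ h$ for morphisms $g,h$, and $\mathrm{Tr}(\Lambda p)=\Lambda f$, whenever the types match.
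- **(T3) Vanishing.** Let $p=(S\sqcup T,\varphi):A\rightsquigarrow B$, and suppose $(T,\varphi):A\otimes D_S\rightsquigarrow B$ has trace $\varphi'$. If one of $\mathrm{Tr}\,p$ and $\mathrm{Tr}(S,\varphi')$ is defined, then both are, and they are equal.
- **(T4) Yanking.** $\mathrm{Tr}(d_U\circ\eta_U)=j_U$.

**(a)⇒(b).** An embedding $F$ *induces* a partial map by the rule that $\mathrm{Tr}\,p=f$ if and only if $\widetilde Fp=Ff$. This is well defined because $F$ is faithful. Axioms (T1), (T3) and (T4) follow from (1). Axiom (T2) holds because $\widetilde F$ is a strong monoidal functor preserving internal homs and evaluations.

**(b)⇒(c).** Let $p\to q$ be a reduction at $s$, given by $\psi$. By (T4) and (T2), the loop $(\{s\},\varphi)$ has trace $\psi\circ(1\otimes j_{U_s})$. Hence $(p,q)$ is one of the pairs occurring in (T3). So both definedness and value of $\mathrm{Tr}$ are constant along a chain. By (T1), the endpoints are equal.

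**(c)⇒(a).** Composing or tensoring a reduction with a loop gives a reduction, and so does currying it. Thus Lemma 6 applies to the equivalence relation generated by reductions. Condition (c) says exactly that the resulting $J$ is faithful.

This $J$ is universal. Every $F$ as in (1) factors through it by $\widetilde F$. The monoidal factorization is unique, since it must send $\eta_U$ to $\eta^F_U$.

Finally, let $\mathrm{Tr}$ be any loop trace. Let $\approx$ be generated by the pairs $p$, $(S,\varphi')$ of (T3). It contains the reductions, as shown above, and it is compatible with $\circ$, $\otimes$ and $\Lambda$ by (T2).

By (T1) and (T3), $p\approx f$ implies $\mathrm{Tr}\,p=f$. The converse is the case $S=\varnothing$ of the generating pairs. Hence the functor $J$ of Lemma 6 is an embedding. Since $\widetilde Jp$ is the class of $p$, it induces $\mathrm{Tr}$. $\square$

## 3. Proof of Theorem 2

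Necessity follows from Theorem 1, because faithful functors reflect equalities and epimorphisms. For sufficiency, Theorem 1 gives a closed embedding $F:\mathbf K\to\mathbf C$.

**Part 1.** Put $P=F\bot$. Since $I\cong[\bot,\bot]$, the object $P$ is tensor-invertible, so $-\otimes P$ is faithful. Since $\sigma_{P,P}=1$, every permutation of the factors of $P^{\otimes a}$ is the identity.

Define a category $\mathbf C'$ with the same objects as $\mathbf C$. A morphism $A\to B$ is a class of triples
$$(a,b,f),\qquad f:A\otimes P^{\otimes a}\to B\otimes P^{\otimes b},$$
under the equivalence generated by $(a,b,f)\sim(a+1,b+1,f\otimes1_P)$. Composition is
$$(c,e,g)\circ(a,b,f)=\bigl(a+c,\ b+e,\ (g\otimes1_{P^{\otimes b}})(f\otimes1_{P^{\otimes c}})\bigr).$$
The tensor product is $f\otimes g$ with the factors $P$ moved to the right. The order of these factors never matters, so both operations respect $\sim$ and satisfy the symmetric monoidal axioms.

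The functor $f\mapsto(0,0,f)$ is symmetric monoidal, and it is faithful because $-\otimes P$ is. It preserves duals. Hence $\mathbf C'$ is compact and the functor is closed.

The morphisms $(1,0,1_P):I\to P$ and $(0,1,1_P):P\to I$ have composites $(1,1,1_P)$ and $(1,1,1_{P\otimes P})$, which represent identities. So $\mathbf K\to\mathbf C\to\mathbf C'$ is a ∗-embedding.

**Part 2.** Take $\eta^F_U$ in the closed setting, and put
$$\theta_U=F(\nu_{U,\bot}\otimes1_U)\circ(1_{F\bot}\otimes\eta_U^F):F\bot\to F(U^\bot\otimes U).$$
Naturality of $\nu$ gives $[U,\mu]\circ\nu_{U,\bot}=1\otimes\mu$. Therefore
$$F(\mathrm{Mix})\circ\theta_U=Fj_U\circ F\mu.\tag{2}$$

Consider a chain in the Mix setting between $f,g:A\to B$. Name its indices so that each step deletes one index or adds a fresh one. Let $N$ be the set of all indices used. To a loop $(S,\varphi)$ of the chain assign the morphism
$$F\varphi\circ\Bigl(1\otimes\bigotimes_{s\in S}\theta_{U_s}\otimes\bigotimes_{s\in N\setminus S}F\mu\Bigr):FA\otimes(F\bot)^{\otimes N}\to FB.$$
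By (2), it is constant along the chain. Since $F$ is faithful,
$$f\circ(1\otimes\mu^{\otimes N})=g\circ(1\otimes\mu^{\otimes N}).$$
Tensoring in a closed category preserves epimorphisms, so $f=g$. Now apply Theorem 1 in the Mix setting. $\square$

Neither extra condition is redundant. For the first, take finite-dimensional real super vector spaces with $\bot$ the odd line. For the second, take finite-dimensional vector spaces with $\bot=I$ and $\mu=0$.

## 4. Proof of Theorem 3

The tensor product preserves biproducts, so it is bilinear. Call $U$ *augmented* if there is a map $\varepsilon_U:E_U\to I$ with $\varepsilon_Uj_U=1$.

Suppose $i:U\to V$ and $r:V\to U$ satisfy $ri=1$. Then the maps
$$[i,1]\otimes r:D_V\to D_U,\qquad [i,r]:E_V\to E_U$$
commute with $d$ and $j$. Applying this to the retract $I$ of $U\oplus I$ shows that $U\oplus I$ is augmented. Applying it to the retract $U$, we can precompose all carriers of a chain with the maps $D_{U\oplus I}\to D_U$. This gives a chain with the same endpoints. So we may assume that all hidden objects are augmented.

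For a loop $p=(S,\varphi)$ and a further family $T$ of augmented objects, put
$$p^T=\Bigl(S\sqcup T,\ \varphi\otimes\bigotimes_{t\in T}\varepsilon_{U_t}d_{U_t}\Bigr).$$
The definition of reduction gives three facts.

- For every $t\in T$, we have $p^T\to p^{T\setminus t}$ at $t$.
- A reduction $p\to q$ gives a reduction $p^T\to q^T$ at the same index.
- Parallel loops with the same hidden family can be added and subtracted. So can reductions of them at a common index, by adding or subtracting the maps $\psi$.

Consider adjacent peaks $p\twoheadrightarrow q\twoheadleftarrow p'$. Name their index sets $S\sqcup T$, $S$ and $S\sqcup T'$, with $T$ and $T'$ disjoint. Put
$$\hat p=p^{T'}-q^{T\sqcup T'}+(p')^{T}.$$
Remove the indices of $T'$ in the order used by $p'\twoheadrightarrow q$. The three facts give
$$\hat p\twoheadrightarrow p-q^T+q^T=p.$$
Symmetrically, $\hat p\twoheadrightarrow p'$. So the two peaks can be replaced by the single peak $\hat p$. By induction, the endpoints of any chain are joined by a chain with one peak. $\square$

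## 5. Square-zero extensions

Both examples in Theorem 4 use an analogue of the square-zero extension of a ring by a module.

Let $\mathbf K$ be closed and let $M:\mathbf K\to\mathbf{Set}$ be any functor. Put
$$R(X)=\mathbf K(I,X)\sqcup M(X)\sqcup\{\omega\}.$$
For morphisms $u,v$ out of $I$ and elements $x,y$ of $M$, define $R(X)\times R(Y)\to R(X\otimes Y)$ by
$$(u,v)\mapsto u\otimes v,\qquad(u,y)\mapsto M(u\otimes1)y,\qquad(x,v)\mapsto M(1\otimes v)x.$$
All other products are $\omega$. This multiplication is natural, associative and symmetric, with unit $1_I$. So $R$ is a lax symmetric monoidal functor.

Apply $R$ to the internal homs of $\mathbf K$. This change of base [EK] gives a symmetric monoidal category $\mathbf K\ltimes M$ with the same objects and with hom-sets
$$\mathbf K(A,B)\ \sqcup\ M[A,B]\ \sqcup\ \{\omega\}.$$
Call these three kinds of morphism *old*, *new* and *null*.

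Composing or tensoring a new morphism with an old one applies $M$ to the corresponding map of internal homs. For example, $g\circ x\circ h=M([h,g])x$. A composite or tensor product of two new morphisms is null, and null morphisms are absorbing.

We need three properties.

**(E1)** The map $x\mapsto\mathrm{ev}\circ(x\otimes1)$ is $R$ applied to the isomorphism $[A,[B,C]]\cong[A\otimes B,C]$. So $\mathbf K\ltimes M$ is closed, with the old structure maps. It is isomix if $\mathbf K$ is, and compact if $\mathbf K$ is.

**(E2)** Let $H:\mathbf K\to\mathbf C$ be a closed embedding, $\mathcal T:\mathbf C\to\mathbf{Set}$ a functor, and $\pi:M\to\mathcal TH$ a natural transformation. They induce a closed functor from $\mathbf K\ltimes M$ to the compact category $\mathbf C\ltimes\mathcal T$. It is an embedding if $\pi$ is injective.

**(E3)** In a reduction, $\psi$ and the two carriers have the same kind. If they are new, both carriers are images of $\psi$ under maps $M(k)$. In particular, if $\mathbf K$ has an embedding, a chain joining distinct morphisms of $\mathbf K\ltimes M$ has only new carriers.

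## 6. Proof of Theorem 4(1)

Put $n=m+1\ge2$.

### A partial addition

Take distinct symbols $y$, $y'$, $a^i_j$ for $0\le i\le n$, and $c^i_{jk}$ for $1\le i\le n$, where $j,k\in\{1,2\}$. Define only the following sums, in either order:
$$c^i_{j1}+c^i_{j2}=a^{i-1}_j,\qquad c^i_{1k}+c^i_{2k}=a^i_k,\qquad a^0_1+a^0_2=y,\qquad a^n_1+a^n_2=y'.\tag{3}$$
Adjoin a neutral element $0$. A finite family is *summable* if it has at most one nonzero term, or exactly two whose sum is defined.

For $1\le i\le n$, let $\Sigma_i$ consist of $0$ and all $a^{i-1}_j$, $c^i_{jk}$, $a^i_k$, together with $y$ if $i=1$ and $y'$ if $i=n$. Each $\Sigma_i$ is closed under the defined sums.

### The category

Let $\mathbf{Coh}$ be the isomix category of finite coherence spaces [G]. An object $X$ is a finite set $|X|$ with a reflexive symmetric relation, called coherence. Negation complements coherence on distinct points, and an *anticlique* of $X$ is a clique of $X^\bot$. Coherence in $X\otimes Y$ is componentwise. Morphisms are the cliques of $[X,Y]=(X\otimes Y^\bot)^\bot$, composed as relations. The Mix maps are identity relations.

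These definitions give the following property.

> (∗) If $r:X\to Y$ is a morphism and $v$ is an anticlique of $Y$, then the sets $r^{-1}(b)$, $b\in v$, are disjoint and their union is an anticlique.

In particular, intermediate points in a composite are unique. So taking $0/1$ matrices is a closed embedding of $\mathbf{Coh}$ into the compact category $\mathbf{Mat}(\mathbb Z)$ of finite sets and integer matrices.

Let $M_i(X)$ be the set of functions $x:|X|\to\Sigma_i$ that are summable on every anticlique. Put $M(X)=\bigcup_iM_i(X)$. For $r:X\to Y$ define
$$(M(r)x)(b)=\sum_{a\in r^{-1}(b)}x(a).$$
By (∗), these sums are defined. On an anticlique of $Y$, the function $M(r)x$ is a regrouping of a summable family, so it is summable with the same sum. Hence $M$ is a functor and each $M_i$ is a subfunctor.

Put $\mathbf K_n=\mathbf{Coh}\ltimes M$. It is isomix and has finite hom-sets. Its new morphisms are matrices of symbols, which compose and tensor with old morphisms by the usual matrix formulas. Composition with a Mix map does not change a matrix or a relation. So the Mix maps are monic and epic.

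### Omitting one piece gives an embeddable category

Fix $\ell\in\{1,\dots,n\}$ and put $M^\ell=\bigcup_{i\ne\ell}M_i$. Let $G$ be the free abelian group on $\tau,\tau',\alpha_0,\dots,\alpha_n,\gamma_1,\dots,\gamma_n$. Put $\tau_i=\tau$ for $i<\ell$ and $\tau_i=\tau'$ for $i\ge\ell$. Map the symbols into $G$ by
$$0\mapsto0,\quad y\mapsto\tau,\quad y'\mapsto\tau',\quad a^i_1\mapsto\alpha_i,\quad a^i_2\mapsto\tau_i-\alpha_i,$$
$$(c^i_{jk})\mapsto\begin{pmatrix}\gamma_i&\alpha_{i-1}-\gamma_i\\ \alpha_i-\gamma_i&\tau_i-\alpha_{i-1}-\alpha_i+\gamma_i\end{pmatrix}.$$

This map is injective. It preserves every sum in (3) except $c^\ell_{21}+c^\ell_{22}=a^{\ell-1}_2$. The symbols $c^\ell_{jk}$ do not occur in $M^\ell$, so we obtain a natural injection $M^\ell(X)\to G^{|X|}$. By (E2), $\mathbf{Coh}\ltimes M^\ell$ has an embedding.

### $C(n-1,\infty)$ holds

By (E3), it suffices to consider chains with new carriers. In a reduction, $\varphi$ and $\psi$ are the same matrix, because $d_U$ is an identity relation. So if $\varphi$ lies in $M_i$, then so do $\psi$ and the reduced carrier.

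Each peak lies in some $M_i$. A chain with at most $n-1$ peaks therefore lies entirely in some $\mathbf{Coh}\ltimes M^\ell$. By Theorem 1, its endpoints are equal. In particular, Slavnov's condition (iii) holds.

### Slavnov's condition (ii) holds

This condition concerns Mix maps $f_t:B_t\to A_t$, arbitrary maps $g_t:X_t\to A_t$, and a map $h:\bigotimes_tB_t\to Z$. A step at $t$ factors the current morphism through $1\otimes f_t$ and precomposes the factor with $1\otimes g_t$. The condition says that any two ways of performing all the steps, starting from $h$, give the same map $\bigotimes_tX_t\to Z$.

If one of the maps $h,g_t$ is null, or two of them are new, then both results are null.

Otherwise all these maps lie in a single $\mathbf{Coh}\ltimes M_i$. Factoring through a Mix map does not change a matrix, so every step stays in that category. It has an embedding $F$, because $n\ge2$. Both results have image $Fh\circ\bigotimes_t\bigl((Ff_t)^{-1}Fg_t\bigr)$, so they are equal.

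### $C(n,2)$ fails

Let $U$ have two incoherent points $1,2$. The points $11$ and $22$ are then incoherent in $D_U$. Note that the anticliques of $[X,I]$ are the cliques of $X$.

Define loops $I\rightsquigarrow I$ as follows, with all unspecified entries $0$.

- The loop $p_i$ has hidden objects $U,U$ and entry $c^i_{jk}$ at $(jj,kk)$.
- The loop $q_i$ has hidden object $U$ and entry $a^i_j$ at $jj$.

A clique of $D_U\otimes E_U$ meets the support of $p_i$ within one row. A clique of $E_U\otimes D_U$ meets it within one column. So the carrier of $p_i$ extends to both objects, and (3) gives $q_{i-1}\leftarrow p_i\to q_i$. Likewise $q_0\to y$ and $q_n\to y'$. Thus
$$y\twoheadleftarrow p_1\to q_1\leftarrow p_2\to\cdots\leftarrow p_n\twoheadrightarrow y'$$
is a chain with $n$ peaks and width $2$ between distinct scalars.

This locates the gap in [S2, §5], where Vanishing is said to follow from the zig-zag condition. Here $p_1$ reduces both to the morphism $y$ and to $q_1$, but $q_1$ admits no reduction.

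### There is no embedding into a traced category

Let $F$ be a strong symmetric monoidal functor from $\mathbf K_n$ to a traced symmetric monoidal category. For maps $b:A\to B\otimes W\otimes V$ and $e:V\otimes W\to I$ in a traced category, naturality, strength and yanking give
$$\mathrm{tr}^W\bigl((1_{B\otimes W}\otimes e)(b\otimes1_W)\bigr)=(1_B\otimes e\sigma_{W,V})\,b.\tag{4}$$

Anticliques of $[U,Z]$ and of $[U\otimes U,Z]$ have constant source coordinate. So the following matrices are new morphisms:

- $e_i=\mathrm{diag}(a^i_j):U\to U$;
- $h_i=\mathrm{diag}(c^i_{jk}):U\otimes U\to U\otimes U$;
- $b_i:U\to U\otimes U\otimes U^\bot$, with entry $c^i_{jk}$ at $(j,(j,k,k))$.

We have $h_i=(1\otimes\mathrm{ev})(b_i\otimes1)$ and $(1\otimes\mathrm{ev}\,\sigma)b_i=e_{i-1}$. By (4), tracing the second factor of $Fh_i$ gives $Fe_{i-1}$. Exchanging rows and columns shows that tracing the first factor gives $Fe_i$. Hence
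$$\mathrm{tr}\,Fe_{i-1}=\mathrm{tr}\,Fh_i=\mathrm{tr}\,Fe_i.$$

Now apply (4) to the image of the new morphism $I\to U\otimes U^\bot$ with entry $a^0_k$ at $(k,k)$. This gives $\mathrm{tr}\,Fe_0=Fy$. Similarly, $\mathrm{tr}\,Fe_n=Fy'$. So $Fy=Fy'$, and $F$ is not faithful. $\square$

## 7. Proof of Theorem 4(2)

Put $n=w+2$.

### Proof nets

Formulas are built from literals $a,a^\bot$ using $\otimes$ and $\wp$. We add an empty formula $I$, which is a strict unit for both. Negation is defined by the De Morgan laws, and $[A,B]=A^\bot\wp B$.

A *linking* on a formula is a perfect matching of its leaves, pairing $a$ with $a^\bot$, together with a number of circles. The linkings on $[A,B]$ are the morphisms $A\to B$ of a compact category $\mathbf{Br}$. Composition follows paths and counts the circles created [KL].

A *switching graph* of a linking consists of the syntax tree and the links, with one premise edge deleted at each $\wp$-node. A *net* is a linking without circles all of whose switching graphs are acyclic.

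Nets are exactly the linkings of proofs in multiplicative linear logic with Mix, and they are preserved by cut elimination [DR, FR]. They therefore form a symmetric monoidal subcategory $\mathbf{Net}\subset\mathbf{Br}$. Outermost $\wp$-nodes do not affect acyclicity, so currying restricts to a bijection on nets. Thus $\mathbf{Net}$ is isomix with $\bot=I$, and its inclusion in $\mathbf{Br}$ is an embedding.

Write $D=a^\bot\otimes a$ and $E=a^\bot\wp a$. A linking *closes* a pair of leaves if it links them to each other. A net cannot close an occurrence of $D$, because this would create a triangle.

**Lemma 7.** Consider a net on
$$Z\ \wp\ (U_1\wp U_1^\bot)\ \wp\cdots\wp\ (U_v\wp U_v^\bot)\ \wp\ X,$$
where $Z$ is a tensor product having $k\ge1$ copies of $D$ among its factors. Join each leaf of each $U_s$ to the corresponding leaf of $U_s^\bot$, and follow paths. If the resulting linking closes these $k$ copies, then $k\le v$.

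*Proof.* Delete the displayed $\wp$-nodes. For each nonempty $U_s$, join the roots of $U_s$ and $U_s^\bot$ by a *cut* edge. Every switching graph is now a forest with at most $v$ added edges. Hence every nonempty subgraph of a switching graph satisfies
$$\#\text{edges}-\#\text{vertices}\le v-1.\tag{5}$$

Suppose a cut joins the root $t$ of $A\otimes B$ to the root $t'$ of $A^\bot\wp B^\bot$. Delete $t$ and $t'$, and add cuts from $A$ to $A^\bot$ and from $B$ to $B^\bot$.

This step preserves (5). Indeed, take a subgraph of a new switching graph. If it uses a new cut, say the one from $A$ to $A^\bot$, replace that edge by the path $A,t,t',A^\bot$. If it also uses the other new cut, replace that edge by the edge from $B$ to $t$. The result is a subgraph of an old switching graph, and the left side of (5) is unchanged.

Repeat until all cuts join leaves. The two leaves of each of the $k$ copies of $D$ are then joined by a path of links and cuts, and these $k$ paths are disjoint. Add the paths to the subtree of $Z$ spanned by those $2k$ leaves. This subtree has only $\otimes$-nodes as internal nodes, so it lies in every switching graph. For the resulting subgraph, the left side of (5) is $k-1$. $\square$

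### The category

Let $P=D^{\otimes n}$, with its pairs of leaves numbered $1,\dots,n$. Let $\mathcal T(X)=\mathbf{Br}(P^\bot,X)$, the set of linkings on $P\wp X$. For $1\le r\le n$, define two tensor products.

- $P_r$ has $E$ in position $r$ and $D$ in positions $r+1,\dots,n$.
- $P'_r$ has $D$ in positions $1,\dots,r-1$ and $E$ in position $r$.

Define three subsets of $\mathcal T(X)$.

- $M_1(X)$ consists of the linkings obtained, for some $r$, from a net on $P_r\wp X$ by adding closed pairs $1,\dots,r-1$.
- $M_2(X)$ consists of the linkings obtained, for some $r$, from a net on $P'_r\wp X$ by adding closed pairs $r+1,\dots,n$.
- $N(X)$ consists of the linkings that are nets both on $P_1\wp X$ and on $P'_n\wp X$.

Since nets compose, these are subfunctors of the restriction of $\mathcal T$ to $\mathbf{Net}$.

The pairs closed by an element of $M_1$ form an initial segment of $\{1,\dots,n\}$. Those closed by an element of $M_2$ form a final segment. So a linking that lies in both closes either all pairs or none. If it closes none, it lies in $N$.

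Let $M=M_1\sqcup_NM_2$ be the pushout, with its natural map $\pi:M\to\mathcal T$. We have shown:

> (†) If $x\ne x'$ and $\pi x=\pi x'$, then one of them lies in $M_1\setminus N$, the other lies in $M_2\setminus N$, and $\pi x$ closes all $n$ pairs.

Put $\mathbf L=\mathbf{Net}\ltimes M$. Let $F:\mathbf L\to\mathbf{Br}\ltimes\mathcal T$ be the closed functor given by (E2).

### $C(1,n)$ fails

The identity linking on $P\wp P^\bot$ lies in $N(P^\bot)$, because the Mix maps $P\to P_1$ and $P\to P'_n$ are nets. It is therefore a new morphism $x_0:D^{\otimes n}\to I$, and so the carrier of a loop of width $n$.

Let $\psi_r\in M_1(P_r^\bot)$ be the identity net on $P_r\wp P_r^\bot$ with closed pairs $1,\dots,r-1$ added. View it as a new morphism $P_r\to I$, and put $x_r=\psi_r\circ(j_a\otimes1)$. The linking $x_r$ closes pairs $1,\dots,r$ and is the identity on the rest. Also $\psi_r\circ(d_a\otimes1)=x_{r-1}$.

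So the loop reduces to the element of $M_1(I)$ that closes all pairs. In the reverse order, it reduces to the corresponding element of $M_2(I)$. This linking is not in $N(I)$, so the two elements are distinct in $M(I)$.

### $C(\infty,w)$ holds

Suppose a chain of width at most $w$ joins distinct morphisms $f,g:A\to B$. By (E3), all its carriers are new. Every loop $p$ in it satisfies $\widetilde Fp=\pi f=\pi g$. By (†), this linking closes all pairs, and we may assume $f\in M_1\setminus N$ and $g\in M_2\setminus N$.

By (E3), two adjacent carriers lie both in $M_1$ or both in $M_2$. So some loop $p=(S,\varphi)$ of the chain has $\varphi\in N$. In particular, $\varphi$ is a net on $P_1\wp[A\otimes D_S,B]$.

By (1), $\widetilde Fp$ is obtained from $\varphi$ by joining the leaves of each $U_s$ to those of $U_s^\bot$. It closes all $n-1$ copies of $D$ in $P_1$. Lemma 7 gives $n-1\le|S|\le w$, contradicting $n=w+2$.

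### Making the example additive

Let $\mathbf L^\oplus$ have finite formal sums of objects of $\mathbf L$ as objects. Its morphisms are matrices of formal $\mathbb Z$-linear combinations of morphisms of $\mathbf L$. Extend $\otimes$ and $[-,-]$ biadditively. Then $\mathbf L^\oplus$ is additive and isomix. The inclusion of $\mathbf L$ is faithful and closed, so $\mathbf L^\oplus$ fails $C(1,n)$.

Let $Q(A,B)$ be the set of $\mathbf L$-loops $A\rightsquigarrow B$ of width at most $w$, modulo the reductions between such loops. By $C(\infty,w)$, the map $\mathbf L(A,B)\to Q(A,B)$ is injective.

Take an $\mathbf L^\oplus$-loop of width at most $w$, with hidden objects $U_s=\bigoplus_\alpha U_{s,\alpha}$. For each choice of indices $(\alpha_s)$, restrict its carrier to the diagonal summand $\bigotimes_sD_{U_{s,\alpha_s}}$. Add the classes of the resulting loops over all choices. This gives a matrix with entries in the free abelian groups on the sets $Q(A,B)$.

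A reduction does not change this matrix. Indeed, $d_{U_s}$ is block diagonal and $j_{U_s}=\sum_\alpha j_{U_{s,\alpha}}$. So expanding $\psi$ into morphisms of $\mathbf L$ matches the terms on the two sides by reductions in $\mathbf L$.

On loops of width $0$, the assignment is injective. Hence $\mathbf L^\oplus$ satisfies $C(\infty,w)$. $\square$

## 8. Proof of Corollary 5

Regard categories as two-sorted structures, with symbols for the relevant additional structure. For finite $m$ and $w$ there are only finitely many shapes of chain, so $C(m,w)$ is a first-order sentence.

Suppose a sentence $\Theta$ axiomatizes one of the classes in the corollary. By Theorem 1, every isomix category satisfying all $C(m,w)$ has a Mix embedding. This is an embedding of every kind considered, so the category satisfies $\Theta$.

By the compactness theorem, $\Theta$ follows from the isomix axioms and a single finite $C(m,w)$. The category of Theorem 4(1) then satisfies $\Theta$ but has no embedding, a contradiction.

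For additive categories, add the first-order axioms of additivity and use Theorem 4(2). $\square$
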